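\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\md}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hor}{\mathcal H}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Analyticity of quasinormal modes by energy estimates]{An elementary proof of the analyticity of quasinormal modes in the Kerr and Kerr-de Sitter spacetimes}
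\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Vasy showed that quasinormal modes on subextremal Kerr and Kerr-de Sitter black holes are real analytic, by a reduction to a microlocal theorem of Galkowski and Zworski.
We give a direct proof.
One energy identity bounds the $N$-th derivative of a mode along a principal null direction by $C^{N+1}N!$, and classical elliptic regularity does the rest.
No angular decomposition or Fredholm theory is involved, so the axisymmetry of the coefficients and the conditions at infinity can be dropped.
A variant of the argument proves the local theorem near a general non-degenerate Killing horizon.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The late time behavior of waves on a black hole is governed by quasinormal modes, which are the solutions of fixed complex frequency that are smooth across the future horizons.
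We refer to \cite{BH08, D11, V13, PV25} for the case of a positive cosmological constant and to \cite{GW24} for the Kerr spacetime.
Where the stationary Killing vector field is timelike, the equation for a mode is elliptic, so the mode inherits the real analyticity of the coefficients.
Ellipticity fails at the horizons, beyond them and in the ergoregions, and analyticity there needs a different argument.

Without rotation, the equation near a horizon is of Keldysh type, the model being $x\p_x^2 + \Delta_y$.
Lebeau and Zworski \cite{LZ19} and Zuily \cite{Z17} proved that smooth solutions of certain scalar equations of this type are analytic, outside a discrete set of frequencies.
Galkowski and Zworski \cite{GZ21} removed all conditions on the lower order terms, using deformed FBI transforms and a normal form due to Haber \cite{H14}.
Rotating black holes were treated by Petersen and Vasy \cite{PV23}.
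They observed that \cite{GZ21} applies to modes of the Killing vector field which generates the horizon.
Together with the propagation of analytic singularities, this settles the case of a fixed azimuthal number.
They then used the Fredholm theory of \cite{V13, V18, PV25} to write a general mode as a finite sum of such modes.

In this paper we prove the three main theorems of \cite{PV23} by integration by parts.
The only result of analysis that we quote is the analyticity of solutions to elliptic systems, Theorem~\ref{thm: elliptic} below.
The proof rests on two observations.
First, the mode equation is elliptic in the angular variables, so it is enough to estimate radial derivatives.
Second, on Kerr(-de Sitter) there are coordinates in which the principal part is
\[
	F(s)\p_s^2 + 2Z\p_s + \Delta,
\]
where $Z$ is a vector field and $\Delta$ a Laplacian on the sphere, both independent of the radial variable $s$, and where $F' > 0$ at the horizon and outside it.
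Differentiating $N$ times in $s$ creates the term $NF'\p_s$, which for large $N$ dominates all lower order terms.
The resulting energy estimate covers the ergoregion, the horizon and the region beyond it at once.

Several ingredients come from earlier work.
The gain from repeated transversal differentiation is the enhanced red-shift effect of Dafermos and Rodnianski \cite{DR13}.
Warnick \cite{W15} applied it to quasinormal modes, and Gajic and Warnick \cite{GW21, GW24} followed the dependence on $N$ in such commuted estimates to obtain Gevrey bounds at extremal horizons and at null infinity.
The choice of stationary Killing vector field is that of \cite{PV25}, and the monotonicity of $F$ is the fact behind the non-trapping results in \cite{PV25, PV24}.
Inductive $L^2$ proofs of analyticity go back to Morrey and Nirenberg \cite{MN57}, and the use of powers of one cutoff function is taken from Kato \cite{K96}.

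For the local theorem, the closest predecessor is \cite{Z17}.
As Zuily does, we first treat the elliptic side of the horizon and then use uniqueness on the hyperbolic side.
He relies on the boundary regularity theorem of Bolley, Camus and Hanouzet \cite{BCH74} and the Fuchsian existence and uniqueness theorems of Baouendi and Goulaouic \cite{BG73}.
Estimating only transversal derivatives of high order lets us do without these results, and no frequencies have to be excluded.
We do not recover the microlocal statement \cite[Thm.~2]{GZ21}, which concerns operators of any order.

The results are stated in the next two subsections.
Section~\ref{sec: one direction} reduces analyticity to a bound on derivatives in one direction, and Section~\ref{sec: modes} proves this bound on Kerr(-de Sitter).
Sections~\ref{sec: coordinates} and~\ref{sec: general} deal with general horizons and do not depend on Section~\ref{sec: modes}.

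\subsection{Kerr and Kerr-de Sitter spacetime}

Let $a \in \R$ and $m, \Lambda \geq 0$, and put
\[
	\mu(r) := (r^2 + a^2)\left(1 - \frac{\Lambda r^2}3\right) - 2mr, \quad
	b := 1 + \frac{\Lambda a^2}3, \quad
	c(\theta) := 1 + \frac{\Lambda a^2}3\cos^2\theta.
\]
We assume subextremality, meaning that all roots of $\mu$ are real and simple.
They are denoted $r_- < r_C < r_e < r_c$ if $\Lambda > 0$.
If $\Lambda = 0$, they are denoted $r_C < r_e$, and $r_c := \infty$.
Descartes' rule of signs gives $r_C \geq 0$.
Let $r_0$ be the zero of $\mu'$ in $(r_e, r_c)$ if $\Lambda > 0$, and $r_0 := \infty$ if $\Lambda = 0$.
By Rolle's theorem,
\begin{equation} \label{eq: sign}
	\mu' > 0 \text{ on } [r_e, r_0), \qquad \mu' < 0 \text{ on } (r_0, r_c] \ \text{ if } \Lambda > 0.
\end{equation}

Fix $0 < \delta \leq r_e - r_C$ and a real analytic function $f$ on $(r_e - \delta, r_c + \delta)$ with $f(r_e) = -1$, and with $f(r_c) = 1$ if $\Lambda > 0$.
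The Boyer-Lindquist coordinates $t, \phi$ are replaced by $t_*, \phi_*$, where
\[
	\md t_* = \md t - b\frac{r^2 + a^2}{\mu} f \,\md r, \qquad \md \phi_* = \md \phi - b\frac a\mu f \,\md r.
\]
The Kerr(-de Sitter) metric then extends to a real analytic metric $g_*$ on
\[
	M_* := \R_{t_*} \times (r_e - \delta, r_c + \delta)_r \times S^2_{\phi_*, \theta},
\]
which contains the future horizons.
With $K := (r^2 + a^2)\p_{t_*} + a \p_{\phi_*}$, the dual metric $G_*$ is given by
\begin{equation} \label{eq: dual metric}
\begin{split}
	(r^2 + a^2\cos^2\theta)\, G_*
		&= \mu \p_r^2 - 2bf K \p_r - b^2\frac{1 - f^2}{\mu}K^2 \\
		&\quad + c\,\p_\theta^2 + \frac{b^2}{c\sin^2\theta}\left(a\sin^2\theta\,\p_{t_*} + \p_{\phi_*}\right)^2.
\end{split}
\end{equation}

By a \emph{wave operator} on a spacetime we mean an operator
\[
	P = -g^{\alpha\beta}\n_\alpha\n_\beta + A \circ \n + B,
\]
acting on complex tensor fields of a fixed type, where $\n$ is the Levi-Civita connection and $A$, $B$ are complex tensor fields.
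Modes are taken with respect to the Killing vector field
\[
	T := \p_{t_*} + \omega\p_{\phi_*}, \qquad \omega := \frac a{r_0^2 + a^2},
\]
which is $\p_{t_*}$ if $\Lambda = 0$.
The main result is the following:

\begin{thm} \label{thm: Kerr}
Let $P$ be a wave operator on the subextremal Kerr(-de Sitter) spacetime $(M_*, g_*)$, such that $A$ and $B$ are real analytic and $\Lie_T A = 0$, $\Lie_T B = 0$.
Let $u$ be a smooth tensor field on $M_*$ for which
\begin{enumerate}[label=(\roman*)]
	\item $Pu$ is real analytic,
	\item $\Lie_T u = -i\sigma u$ for some $\sigma \in \C$.
\end{enumerate}
Then $u$ is real analytic on $M_*$.
\end{thm}

\begin{remark}
This contains both Theorem~1.1 and Theorem~1.2 of \cite{PV23}, where $A$ and $B$ are assumed invariant under $\p_{t_*}$ and $\p_{\phi_*}$ separately.
The former concerns joint modes, with $\Lie_{\p_{t_*}}u = -i\sigma u$ and $\Lie_{\p_{\phi_*}}u = -iku$, and these satisfy (ii) with frequency $\sigma + \omega k$.
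The latter assumes (ii) and $Pu = 0$.
If $\Lambda = 0$, it also assumes $\operatorname{Im}\sigma \geq 0$ and bounds on $A$, $B$ and $u$ at infinity, none of which is needed here.
\end{remark}

\subsection{Non-degenerate Killing horizons}

Let $(M, g)$ be a real analytic spacetime of dimension $n + 1 \geq 2$ and signature $(-, +, \dots, +)$, and let $\Hor \subset M$ be a real analytic lightlike hypersurface.
A real analytic Killing vector field $W$ is a \emph{horizon Killing vector field} if along $\Hor$ it is lightlike (in particular non-zero) and tangent to $\Hor$.
Then $\n_W W = \kappa W$ on $\Hor$, and the real analytic function $\kappa$ is the \emph{surface gravity}.
We also give an elementary proof of the local result \cite[Thm.~1.7]{PV23}:

\begin{thm} \label{thm: general}
Let $W$ be a horizon Killing vector field whose surface gravity has no zeros on $\Hor$.
Let $P$ be a wave operator on $M$, such that $A$ and $B$ are real analytic and $\Lie_W A = 0$, $\Lie_W B = 0$.
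Let $u$ be a smooth tensor field on $M$ for which
\begin{enumerate}[label=(\roman*)]
	\item $Pu$ is real analytic,
	\item $\Lie_W u = -i\sigma u$ for some $\sigma \in \C$.
\end{enumerate}
Then $u$ is real analytic in a neighborhood of $\Hor$.
\end{thm}

\section{Real analyticity in one direction} \label{sec: one direction}

From now on, analytic means real analytic.
The letter $C$ denotes constants which may depend on the solution and change from line to line, but do not depend on the number of derivatives taken.

Both theorems reduce to statements about systems with scalar principal part.
Suppose that the Killing vector field, $T$ or $W$, equals $\p_0$ in analytic coordinates $(x_0, \dots, x_n)$.
The coefficients of $P$ are then independent of $x_0$.
By (ii), the components of $u$ form a vector $e^{-i\sigma x_0}v(x_1, \dots, x_n) \in \C^d$.
The components of $Pu$ are therefore $-e^{-i\sigma x_0}Lv$, where
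\begin{equation} \label{eq: mode operator}
	L = \sum_{i, j = 1}^n g^{ij}\p_i\p_j + \text{lower order terms}
\end{equation}
and the lower order terms have analytic matrix coefficients.
We call $L$, or its product with a positive analytic function, the \emph{mode operator}.
We know that $v$ is smooth and $Lv$ is analytic, and must show that $v$ is analytic.

We use the following classical theorem, see \cite{J55, MN57}.

\begin{thm} \label{thm: elliptic}
Let $L$ be a second order system with analytic complex coefficients, whose principal symbol is scalar and does not vanish on non-zero real covectors.
If $v \in L^2_{\mathrm{loc}}$ and $Lv$ is analytic, then $v$ is analytic.
\end{thm}

The next lemma is an instance of the old device of making an equation elliptic by adding a variable.

\begin{lemma} \label{le: one direction}
Let $I$ be a compact interval of positive length, let $U \subset \R^{n-1}$ be open and let $(s_0, y_0) \in I \times U$.
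Let $L$ be a second order system with analytic coefficients near $(s_0, y_0)$.
Assume that its principal part is scalar and real, and that the coefficients of $\p_{y_i}\p_{y_j}$ form a positive definite matrix.
Let $v$ be smooth near $I \times U$, with $Lv$ analytic near $(s_0, y_0)$ and
\begin{equation} \label{eq: factorial}
	\norm{\p_s^N v}_{L^2(I \times U)} \leq C^{N+1}N! \quad \text{for all } N \geq 0.
\end{equation}
Then, in a neighborhood of $(s_0, y_0)$, there is an analytic $V$ with $LV = Lv$, which equals $v$ where $s \in I$.
In particular, $v$ is analytic near $(s_0, y_0)$ if $s_0$ is an interior point of $I$.
\end{lemma}

\begin{proof}
The Sobolev inequality on $I$ gives $\norm{\p_s^N v(s, \cdot)}_{L^2(U)} \leq C^{N+1}N!$ for all $s \in I$.
Hence the Taylor series of $s \mapsto v(s, \cdot)$ at $s_0$ converges in $L^2(U)$ for $z = s + is'$ in a complex disc $\mathcal D$ centered at $s_0$.
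Its sum $V(z, \cdot)$ equals $v(z, \cdot)$ for $z \in \mathcal D \cap I$.

After shrinking $\mathcal D$ and $U$, the coefficients of $L$ and the function $q := Lv$ extend to analytic functions on $\mathcal D \times U$ which are holomorphic in $z$.
Paired with a test function in $y$, the distribution $LV - q$ is a holomorphic function of $z$ which vanishes on $\mathcal D \cap I$.
Thus $LV = q$ on $\mathcal D \times U$.
Since $V$ is also harmonic in $z$, we have
\[
	\left(L + \Gamma(\p_s^2 + \p_{s'}^2)\right)V = q
\]
for every constant $\Gamma$.
For large $\Gamma$, the principal coefficients of this operator form a positive definite matrix at $(s, s', y) = (s_0, 0, y_0)$, so it is elliptic near that point.
By Theorem~\ref{thm: elliptic}, $V$ is analytic there, and we restrict it to $s' = 0$.
\end{proof}

The bound \eqref{eq: factorial} will in both cases come from the following recursion.

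\begin{lemma} \label{le: recursion}
Let $e_0, e_1, \dots$ be non-negative numbers such that, for all $N \geq N_0$,
\begin{equation} \label{eq: recursion}
	e_N \leq C^{N+1} + \sum_{j = 1}^N C^j e_{N-j}.
\end{equation}
Then there is a constant $\Gamma$ with $e_N \leq \Gamma^{N+1}$ for all $N$.
\end{lemma}

\begin{proof}
Take $\Gamma \geq 4C$ so large that the claim holds for $N < N_0$.
By induction, $e_N \leq \Gamma^{N+1}\big(\frac14 + \sum_{j \geq 1}4^{-j}\big) \leq \Gamma^{N+1}$.
\end{proof}

\section{Real analyticity of quasinormal modes} \label{sec: modes}

The goal of this section is Theorem~\ref{thm: Kerr}.
The mechanism is easiest to see when $\Lambda = 0$.

\begin{example}
On the Kerr spacetime with $f = -1$, formula \eqref{eq: dual metric} shows that the mode operator has principal part
\[
	\mu(r)\p_r^2 + 2a\p_{\phi_*}\p_r + \Delta_{S^2}.
\]
Only the first coefficient depends on $r$.
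Applying $\p_r^N$ therefore adds the term $N\mu'\p_r$, and $\mu' = 2(r - m)$ is positive for all $r \geq r_e$.
The term $2a\p_{\phi_*}\p_r$, which is responsible for the ergoregion, drops out when the equation is paired with $\p_r^{N+1}v$, since $\p_{\phi_*}$ is skew-adjoint.
\end{example}

The general form of this argument is as follows.

\begin{prop} \label{prop: energy}
Let $h$ be an analytic Riemannian metric and $Z$ an analytic real vector field on $S^2$.
In a neighborhood of $X := [s_-, s_+] \times S^2$, let
\[
	L = F(s)\p_s^2 + 2Z\p_s + \Delta_h + R,
\]
where $\Delta_h = \dv \grad$, the function $F$ is real and analytic, and $R$ is a first order operator with analytic matrix coefficients.
Assume that
\[
	F(s_-) \leq 0, \qquad F' > 0 \text{ wherever } F \geq 0.
\]
If $v$ is smooth and $Lv$ is analytic near $X$, and $v$ is analytic near $\{s_+\} \times S^2$, then $v$ is analytic in the interior of $X$.
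\end{prop}

\begin{proof}
There is a smooth function $\lambda > 0$ on $[s_-, s_+]$ with
\begin{equation} \label{eq: lambda}
	F' - \lambda F > 0.
\end{equation}
Indeed, a small constant works near a point where $F \geq 0$, a large one works near a point where $F < 0$, and these can be patched by a partition of unity.
Let $\chi(s) := \exp\big(-\int_s^{s_+}\lambda\big)$, so that $0 < \chi \leq 1$ and $\chi' = \lambda\chi$.
Write $\n$ for the gradient of $h$ and $\norm{\cdot}$ for the norm of $L^2(X)$, and put
\[
	v_N := \p_s^N v, \qquad
	E_N^2 := \int_X \chi^{2N}\left(\abs{v_{N+1}}^2 + \abs{\n v_N}^2 + \abs{v_N}^2\right), \qquad
	e_N := \frac{E_N}{N!}.
\]

\textbf{Step 1: The differentiated equation.}
By the Leibniz rule,
\begin{equation} \label{eq: commuted}
	Fv_{N+2} + NF'v_{N+1} + 2Zv_{N+1} + \Delta_h v_N = q_N,
\end{equation}
where
\[
	q_N := \p_s^N(Lv) - \p_s^N(Rv) - \sum_{j = 2}^N\binom Nj F^{(j)}v_{N+2-j}.
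\]
The $j$-th derivatives in $s$ of $Lv$, of $F$ and of the coefficients of $R$ are bounded on $X$ by $C^{j+1}j!$.
Since $\chi \leq 1$, this gives
\[
	\norm{\chi^N q_N}
		\leq C^{N+1}N! + \sum_{j = 0}^N \frac{N!\,C^{j+1}}{(N-j)!}E_{N-j} + \sum_{j = 2}^N \frac{N!\,C^{j+1}}{(N-j)!}E_{N+1-j}.
\]
With a larger $C$, we get for $N \geq 1$
\begin{equation} \label{eq: error}
	\frac{\norm{\chi^N q_N}}{N!} \leq C^{N+1} + Ce_N + N\sum_{j = 1}^N C^j e_{N-j}.
\end{equation}

\textbf{Step 2: The energy identity.}
Pair \eqref{eq: commuted} with $2\chi^{2N}v_{N+1}$, take real parts and integrate by parts.
The result is
\begin{align*}
	2\Re\int_X \chi^{2N}\ip{q_N, v_{N+1}}
		&= \int_X \chi^{2N}\big(2N(F' - \lambda F) - F' - 2\dv Z\big)\abs{v_{N+1}}^2 \\
		&\quad + \int_X \chi^{2N}\, 2N\lambda\abs{\n v_N}^2 \\
		&\quad + \left[\int_{S^2}\chi^{2N}\left(F\abs{v_{N+1}}^2 - \abs{\n v_N}^2\right)\right]_{s = s_-}^{s = s_+}.
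\end{align*}
The contribution of $s_-$ is non-negative, because $F(s_-) \leq 0$.
That of $s_+$ is at most $(C^{N+1}N!)^2$ in absolute value, because $v$ is analytic there.
Note also that $\norm{\chi^N v_N} \leq E_{N-1}$.
By \eqref{eq: lambda}, there is thus a $\gamma > 0$ such that, for all large $N$,
\[
	\gamma N\left(E_N^2 - E_{N-1}^2\right) \leq 2\norm{\chi^N q_N}E_N + \left(C^{N+1}N!\right)^2.
\]
Consequently,
\[
	E_N \leq CE_{N-1} + \frac CN\norm{\chi^N q_N} + C^{N+1}N!.
\]
Divide by $N!$ and insert \eqref{eq: error}.
For large $N$, the term $Ce_N/N$ is absorbed by the left hand side, and what remains is \eqref{eq: recursion}.
Since $\chi$ has a positive minimum, Lemma~\ref{le: recursion} gives $\norm{v_N} \leq C^{N+1}N!$.
Lemma~\ref{le: one direction}, applied in charts of $S^2$, now shows that $v$ is analytic in the interior of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Kerr}]
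\textbf{Step 1: The mode operator.}
The function $(f + 1)/\mu$ is analytic on $(r_e - \delta, r_c)$.
Adding analytic functions of $r$ to $t_*$ and $\phi_*$, which does not affect $T$, we may therefore assume that $f = -1$ when working in $\{r < r_c\}$.
If $\Lambda > 0$, we may likewise assume that $f = 1$ when working in $\{r > r_e\}$.
In both cases the term with $K^2$ in \eqref{eq: dual metric} vanishes.

In the coordinates $\tau := t_*$, $\psi := \phi_* - \omega t_*$, $r$, $\theta$, we have
\[
	T = \p_\tau, \qquad K = (r^2 + a^2)\p_\tau + a\ell(r)\p_\psi, \qquad \ell(r) := \frac{r_0^2 - r^2}{r_0^2 + a^2},
\]
with $\ell := 1$ if $\Lambda = 0$.
Since $r > 0$, we may regard $(r, \psi, \theta)$ as polar coordinates on a shell in $\R^3$.
We take the components of $u$ with respect to $\tau$ and the Cartesian coordinates of $\R^3$.
By \eqref{eq: dual metric} and \eqref{eq: mode operator}, the mode operator $L$ has principal part
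\begin{equation} \label{eq: principal}
	\mu\p_r^2 + 2\ell Z\p_r + \left(c\,\p_\theta^2 + \frac{b^2(1 - a\omega\sin^2\theta)^2}{c\sin^2\theta}\p_\psi^2\right), \qquad Z := -abf\p_\psi.
\end{equation}
The expression in brackets does not depend on $r$.
It is analytic on all of $S^2$, since the full expression and the other two terms are.
It is positive definite, since $0 \leq a\omega < 1$ and since at the poles it is $b$ times the round dual metric.
It is therefore the dual of an analytic Riemannian metric $h$ on $S^2$.

\textbf{Step 2: Real analyticity near $r_0$.}
The operator \eqref{eq: principal} is elliptic wherever $\mu > \ell^2\max\abs{Z}_h^2$.
If $\Lambda > 0$, this holds in a neighborhood of $r_0$, as $\ell(r_0) = 0$ and $\mu(r_0) > 0$.
If $\Lambda = 0$, it holds for all large $r$.
In this region, $v$ is analytic by Theorem~\ref{thm: elliptic}.

\textbf{Step 3: Real analyticity everywhere else.}
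Consider the interval $(r_e - \delta, r_0)$ or, if $\Lambda > 0$, the interval $(r_0, r_c + \delta)$.
On it, define an analytic coordinate $s$ by $\md s = \md r/\ell(r)$.
In both cases $s$ increases as $r$ moves towards $r_0$.
Since $\p_s = \ell\p_r$, formula \eqref{eq: principal} shows that
\[
	L = F\p_s^2 + 2Z\p_s + \Delta_h + R, \qquad F := \frac\mu{\ell^2}, \qquad \frac{\md F}{\md s} = \frac{\ell\mu' - 2\ell'\mu}{\ell^2},
\]
with $R$ of first order.
Where $F \geq 0$, we have $r_e \leq r \leq r_c$.
There $\ell\mu' > 0$ by \eqref{eq: sign}, and $\ell'\mu \leq 0$, so $\md F/\md s > 0$.

Let $s_-$ correspond to any radius beyond the horizon, so that $F(s_-) < 0$, and let $s_+$ correspond to any radius in the region of Step~2.
Proposition~\ref{prop: energy} shows that $v$ is analytic for $s_- < s < s_+$.
These regions, together with that of Step~2, cover all radii in $(r_e - \delta, r_c + \delta)$.
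Hence $u$ is analytic on $M_*$.
\end{proof}

\section{Coordinates near a non-degenerate horizon} \label{sec: coordinates}

We turn to Theorem~\ref{thm: general}.
In \cite{PV23}, the mode operator is computed in Gaussian null coordinates.
Using the length of $W$ as a coordinate is shorter and gives exactly the Keldysh form.

\begin{prop} \label{prop: coordinates}
In the setting of Theorem~\ref{thm: general}, every point of $\Hor$ is the origin of analytic coordinates $(x_0, x, y_1, \dots, y_{n-1})$ with $W = \p_0$, in which the mode operator takes the form
\begin{equation} \label{eq: Keldysh}
	L = x\p_x^2 + \sum_{i, j = 1}^{n-1}h^{ij}(x, y)\p_{y_i}\p_{y_j} + R, \qquad h^{ij}(0, 0) = \delta^{ij}.
\end{equation}
Here $h^{ij} = h^{ji}$ are real and analytic, and $R$ is a first order operator with analytic matrix coefficients.
\end{prop}

\begin{proof}
Let $x := -g(W, W)$.
The Killing equation gives $Wx = 0$ and $\grad x = 2\n_W W$.
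On $\Hor$ we thus have $x = 0$ and $\grad x = 2\kappa W \neq 0$.
Extending $\kappa$ analytically near the given point, we can write
\[
	\grad x = 2\kappa W + xY
\]
with an analytic vector field $Y$.
Pairing with $W$ yields $0 = -2\kappa x + xg(Y, W)$, so $g(Y, W) = 2\kappa$.
On $\Hor$, it follows that $Yx = g(Y, \grad x) = 4\kappa^2 > 0$.

Complete $x$ to analytic coordinates $(x_0, x, y)$ with $W = \p_0$.
Then
\[
	g(\md x, \md x) = x\,Yx, \qquad g(\md x, \md y_j) = x\,Yy_j.
\]
In particular, $Yx$ and $Yy_j$ do not depend on $x_0$, so $Y$ induces a vector field in the variables $(x, y)$, transversal to $\{x = 0\}$.
We choose the $y_j$ to be constant along it, which makes $g(\md x, \md y_j) = 0$.

On $\Hor$, the vectors $\grad y_j$ are orthogonal to the lightlike vector $W$.
They are linearly independent modulo $W$, because $W$ is parallel to $\grad x$.
The matrix $g(\md y_i, \md y_j)$ is therefore positive definite.
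Dividing \eqref{eq: mode operator} by $Yx$ and making a linear change of $y$, we obtain \eqref{eq: Keldysh}.
\end{proof}

\section{Real analyticity at a general horizon} \label{sec: general}

It remains to prove the following statement, which in the scalar case is \cite[Thm.~1]{GZ21}.

\begin{prop} \label{prop: Keldysh}
Let $L$ be as in \eqref{eq: Keldysh}.
If $v$ is smooth and $Lv$ is analytic near the origin, then $v$ is analytic near the origin.
\end{prop}

Compared with Proposition~\ref{prop: energy}, we now have to localize in $y$, and $h^{ij}$ depends on $x$.
Both are handled by working first in $x \geq 0$, where second derivatives in $y$ can be estimated as well.

\begin{proof}
Write $\n$ and $\Delta$ for the Euclidean gradient and Laplacian in $y$, and a prime for $\p_x$.
Let $X := [0, \e] \times \{\abs y \leq \e\}$, and let $\norm{\cdot}$ be the norm of $L^2(X)$.
We take $\e$ so small that the assumptions hold near $X$ and $\sum_{i,j}\abs{h^{ij} - \delta^{ij}} \leq \frac1{16}$ on $X$.
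Then $L$ is elliptic on $X \cap \{x > 0\}$, so $v$ is analytic near $X \cap \{x = \e\}$ by Theorem~\ref{thm: elliptic}.

\textbf{Step 1: An estimate for the model operator.}
Let $L_N := x\p_x^2 + N\p_x + \Delta$ with $N \geq 1$, and let $w$ be smooth on $X$ and vanish near $\abs y = \e$.
Integration by parts gives
\begin{align*}
	\Re\int_X\ip{L_N w, Nw' + \Delta w}
		&= \left(N^2 - \tfrac N2\right)\norm{w'}^2 + \norm{\Delta w}^2 + \norm{\sqrt x\,\n w'}^2 \\
		&\quad + \left(N - \tfrac12\right)\int_{x = 0}\abs{\n w}^2 + \mathcal B(w),
\end{align*}
where
\[
	\mathcal B(w) := \int_{x = \e}\left(\tfrac{N\e}2\abs{w'}^2 - \left(N - \tfrac12\right)\abs{\n w}^2 - \e\Re\ip{\n w', \n w}\right).
\]
Put $S := N\norm{w'} + \norm{\n^2 w}$.
Since $\norm{\n^2 w} = \norm{\Delta w}$, the identity implies $\frac14S^2 \leq \norm{L_N w}S + \abs{\mathcal B(w)}$, and hence
\begin{equation} \label{eq: model}
	N\norm{w'} + \norm{\n^2 w} \leq 4\norm{L_N w} + 2\abs{\mathcal B(w)}^{1/2}.
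\end{equation}

\textbf{Step 2: The elliptic side.}
Let $\chi(y)$ be smooth and compactly supported in $\abs y < \e$, with $0 \leq \chi \leq 1$ and $\chi = 1$ on a ball $U$ around $0$.
Put $v_N := \p_x^N v$ and, for $N \geq 1$,
\begin{align*}
	D_N &:= N\norm{\chi^{2N+1}\n v_N} + N^2\norm{\chi^{2N}v_N}, \\
	E_N &:= N\norm{\chi^{2N+2}v_{N+1}} + \norm{\chi^{2N+2}\n^2 v_N} + D_N.
\end{align*}
Let also $E_0 := \norm v_{H^2(X)}$ and $e_N := E_N/N!$.
We apply \eqref{eq: model} to $w = \chi^{2N+2}v_N$.
The terms in which a derivative falls on $\chi^{2N+2}$ are bounded by $CD_N$.
Moreover, $\abs{\mathcal B(w)}^{1/2} \leq C^{N+1}N!$, as $v$ is analytic at $x = \e$.
Thus
\begin{equation} \label{eq: local estimate}
	E_N \leq 4\norm{\chi^{2N+2}L_N v_N} + CD_N + C^{N+1}N!.
\end{equation}

For the first term on the right, note that
\[
	L_N v_N = \p_x^N\left(xv'' + \Delta v\right) = \p_x^N\Big(Lv - \sum_{i,j}(h^{ij} - \delta^{ij})\p_{y_i}\p_{y_j}v - Rv\Big).
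\]
We expand this by the Leibniz rule.
When no derivative falls on a coefficient, the second order terms contribute at most $E_N/16$ and those from $R$ at most $CE_N/N$.
When $j \geq 1$ derivatives fall on a coefficient, the contribution is at most $\binom Nj C^j j!\,E_{N-j}$.
Hence
\[
	4\norm{\chi^{2N+2}L_N v_N} \leq \left(\frac14 + \frac CN\right)E_N + C^{N+1}N! + N!\sum_{j = 1}^N C^j e_{N-j}.
\]

For the second term, an integration by parts in $y$ gives
\[
	\norm{\chi^{2N+1}\n v_N}^2
		\leq \norm{\chi^{2N}v_N}\left(\norm{\chi^{2N+2}\Delta v_N} + CN\norm{\chi^{2N+1}\n v_N}\right).
\]
It follows that $D_N^2 \leq CN^2\norm{\chi^{2N}v_N}E_N$.
For $N \geq 2$, the definition of $E_{N-1}$ shows that $N^2\norm{\chi^{2N}v_N} \leq 2NE_{N-1}$.
The term $CD_N$ in \eqref{eq: local estimate} is therefore at most $\frac14E_N + CNE_{N-1}$, with a larger $C$.

Insert these two bounds in \eqref{eq: local estimate} and divide by $N!$.
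For large $N$, the multiples of $e_N$ on the right are absorbed, and we arrive at \eqref{eq: recursion}.
By Lemma~\ref{le: recursion}, the bound \eqref{eq: factorial} holds on $[0, \e] \times U$.
Lemma~\ref{le: one direction} then provides an analytic $V$ near the origin, with $LV = Lv$ and with $V = v$ for $x \geq 0$.

\textbf{Step 3: The hyperbolic side.}
The difference $w := v - V$ is smooth, solves $Lw = 0$ and vanishes to infinite order at $x = 0$.
For $x < 0$, substitute $x = -t^2/4$ with $t > 0$.
Then $\p_x = -2t^{-1}\p_t$ and $x\p_x^2 = -\p_t^2 + t^{-1}\p_t$, so near the origin
\[
	\Big\lvert\p_t^2 w - \sum_{i,j}h^{ij}\p_{y_i}\p_{y_j}w\Big\rvert \leq \frac Ct\left(\abs{\p_t w} + \abs{\n w} + \abs w\right).
\]
For a small $\rho > 0$ and $0 < t < \rho/2$, let
\[
	\mathcal E(t) := \int_{\abs y < \rho - 2t}\Big(\abs{\p_t w}^2 + \sum_{i,j}h^{ij}\ip{\p_{y_i}w, \p_{y_j}w} + \abs w^2\Big)\,\md y.
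\]
Differentiate in $t$ and integrate by parts in $y$.
The boundary term is non-positive, since the eigenvalues of $(h^{ij})$ are less than $4$ for small $\rho$.
We obtain $\md\mathcal E/\md t \leq C\mathcal E/t$, so $t^{-C}\mathcal E(t)$ is non-increasing.
It tends to zero as $t \to 0$, because $w$ vanishes to infinite order.
Hence $\mathcal E = 0$, and $v = V$ in a full neighborhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
By Propositions~\ref{prop: coordinates} and~\ref{prop: Keldysh}, the components $e^{-i\sigma x_0}v$ of $u$ are analytic near every point of $\Hor$.
\end{proof}

\end{document}
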